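\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Op}{O_{\prob}}
\newcommand{\op}{o_{\prob}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}

\title{A short proof of the limit theorems for first passage percolation
on random graphs with finite mean degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

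\begin{document}
\maketitle

\begin{abstract}
Consider the configuration model with i.i.d.\ degrees and exponential edge
weights. Bhamidi, van der Hofstad and Hooghiemstra proved a central limit
theorem for the number of edges on the lightest path between two vertices,
and found the limit law of its weight, for degree exponents $\tau>3$ and
$\tau\in(2,3)$.

We give a short, self-contained proof of these results under the original
hypotheses, including the identification of the limits. After averaging over
the degrees, Jensen's inequality shows that the flows from the two vertices
agree with two independent copies of one fixed branching process until just
before they meet. A single characteristic function computation on that
process covers both ranges of $\tau$, and a first moment bound disposes of
the remaining edges.

\medskip\noindent
\emph{AMS subject classifications.} 60C05, 05C80, 90B15.\\
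\emph{Key words.} Configuration model, first passage percolation, hopcount,
central limit theorem, size-biasing.
\end{abstract}

\section{Introduction}

Traffic in a communication or transport network tends to follow the cheapest
route. Two features of the network decide what this route looks like:
\begin{itemize}
\item[(a)] Its topology. The configuration model is a standard sparse random
graph in which the degrees can be given a power law with any exponent $\tau$.
\item[(b)] Its edge costs. Taking them independent and exponential gives
first passage percolation. The quantities of interest are then the weight
$W_n$ of the cheapest route between two typical vertices and its number of
edges $H_n$, the \emph{hopcount}.
\end{itemize}

Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH10,BHHerr} showed that
$H_n$ is asymptotically normal with mean and variance $\alpha\log n$, and that
$W_n$, suitably centered, converges in distribution. Much of their proof is
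spent on the dependence between the degrees met by a flow through the graph.
We reprove their theorems from the following observation.

\begin{quote}
\emph{If the flows from two vertices need order $a_n$ steps to meet, then the
degrees they find in any $o(a_n)$ initial steps are i.i.d., with a law that
does not depend on $n$, up to a vanishing error in total variation.}
\end{quote}

No result about random graphs or branching processes is assumed. Beyond
elementary probability we use only the Marcinkiewicz--Zygmund strong law,
stated in \eqref{MZ}.

\section{Notation and definitions}

Let $D\ge2$ be an integer-valued random variable with distribution function
$F$, mass function $(f_j)$ and mean $\mu<\infty$. Let $D_1,\dots,D_n$ be
independent copies of $D$, with $D_n$ increased by one if their sum is odd,
and let $L_n$ be the resulting total. In the configuration model (CM), vertex
$v$ has $D_v$ stubs, and a uniform pairing of all $L_n$ stubs forms the edges.
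The edges carry i.i.d.\ $\operatorname{Exp}(1)$ weights. Conditionally on
vertices $1$ and $2$ being connected, $W_n$ and $H_n$ denote the weight and
the number of edges of the a.s.\ unique lightest path between them.

The forward degree $B\ge1$ has mass function and mean
\begin{equation}
g_j=\frac{(j+1)f_{j+1}}{\mu},\qquad
\nu=\expec[B]=\frac{\expec[D(D-1)]}{\mu}.
\end{equation}
We write $X_n=\Op(x_n)$ if $X_n/x_n$ is tight, $X_n=\op(x_n)$ if
$X_n/x_n\convp0$, and w.h.p.\ for ``with probability tending to one''. The
variable $Z$ is standard normal, and $n$ is always large.

The Marcinkiewicz--Zygmund law \cite[Section 6.7]{Gut} says that if
$Y_1,Y_2,\dots$ are i.i.d.\ and $\expec[|Y_1|^r]<\infty$ for some
$r\in(1,2)$, then
\begin{equation}\label{MZ}
Y_1+\dots+Y_j=j\,\expec[Y_1]+o(j^{1/r})\qquad\text{a.s.}
\end{equation}

The limits are expressed through the following \emph{branching process}. It
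starts with $D$ individuals. Each individual lives for an
$\operatorname{Exp}(1)$ time and is then replaced by a number of children
distributed as $B$, all independently. Let $N(t)$ be the number alive at
time~$t$.

\section{Results}

The two theorems below are Theorems 3.1 and 3.2 of \cite{BHH10}, together with
the descriptions of the limits given there.

\subsection{Shortest-weight paths for $\tau>3$}

\begin{Theorem}[Finite variance degrees]\label{thm1}
Let $D\ge2$ be nondegenerate, with $1-F(x)\le cx^{-(\tau-1)}$ for some $c>0$,
some $\tau>3$ and all $x\ge1$. Put $\alpha=\nu/(\nu-1)$. Then:
\begin{itemize}
\item[(a)] $(H_n-\alpha\log n)/\sqrt{\alpha\log n}\convd Z$;
\item[(b)] we have
\begin{equation}\label{V}
W_n-\frac{\log n}{\nu-1}\convd
\frac{\log M-\log\cW_1-\log\cW_2+\log(\mu(\nu-1))}{\nu-1},
\end{equation}
where $M,\cW_1,\cW_2$ are independent, $M$ is $\operatorname{Exp}(1)$, and
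$\cW_1,\cW_2$ are copies of the a.s.\ limit
$\cW=\lim_{t\to\infty}\e^{-(\nu-1)t}N(t)\in(0,\infty)$.
\end{itemize}
\end{Theorem}

The variable $\log M$ is the Gumbel term $\Lambda$ of \cite{BHH10}.

\subsection{Shortest-weight paths for $\tau\in(2,3)$}

\begin{Theorem}[Infinite variance degrees]\label{thm2}
Let $D\ge2$, with $c_1x^{-(\tau-1)}\le1-F(x)\le c_2x^{-(\tau-1)}$ for some
$c_1,c_2>0$, some $\tau\in(2,3)$ and all $x\ge1$. Put
$\alpha=2(\tau-2)/(\tau-1)$. Then:
\begin{itemize}
\item[(a)] $(H_n-\alpha\log n)/\sqrt{\alpha\log n}\convd Z$;
\item[(b)] $W_n\convd X_1+X_2$, where $X_1,X_2$ are independent copies of the
a.s.\ finite explosion time of the branching process.
\end{itemize}
\end{Theorem}

\subsection{Discussion and related literature}

\paragraph{Earlier proofs.}
The original proof \cite{BHH10} uses an exchangeability statement that is
false, and the erratum \cite{BHHerr} corrects this. The same authors
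\cite{BHH17} later treated general continuous weights under an $X^2\log X$
condition on the degrees, using $n$-dependent branching processes and a
Poisson limit for the collisions between the flows. That work does not cover
$\tau\in(2,3)$. Baroni, van der Hofstad and Komj\'athy \cite{BHK} extended
Theorem~\ref{thm2}(b) to all explosive weights, by combining the coupling of
\cite{BHH10} with percolation on the vertices of high degree. We know of no
earlier proof of Theorem~\ref{thm2}(a) other than \cite{BHH10,BHHerr}.

\paragraph{Where the proof is simpler.}
There are three changes. The comparison is with the text of \cite{BHH10}; we
have not compared with the details of the repair in \cite{BHHerr}.

First, \cite[Proposition 4.7]{BHH10} couples the forward degrees to an i.i.d.\
sequence for $n^\rho$ steps, with $\rho$ small. The limit theorems must then be
proved again for dependent degrees, in Section~6 and Appendix~A of that paper.
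Our coupling lasts for any $o(a_n)$ steps, so they are needed only in the
i.i.d.\ case.

Second, we apply the central limit theorem at a deterministic step shortly
\emph{before} the flows meet, and bound the remaining hops by their mean. No
central limit theorem at the random meeting time is required. Cycles enter an
exact formula, so that artificial stubs and bounds on the number of cycles
\cite[Section 4.2 and Appendix B]{BHH10} are not required either.

Third, one computation gives the central limit theorem on the tree for both
ranges of $\tau$, where \cite[Section 5]{BHH10} has two different arguments.

These savings depend on the degrees being i.i.d.\ and the weights exponential.
We do not recover the more general results of \cite{BHK,BHH17}.

\paragraph{Ideas taken from earlier work.}
Growing the two flows one after the other, and the scale $a_n$, come from
\cite{BHH10}. The Bernoulli representation in Proposition~\ref{prop-exact} is
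due to B\"uhler \cite{Buh} for trees; see also
\cite[Proposition 4.2]{BHH10}. The exploration of the CM and the computation
of its drift are standard; see \cite{AL,MR}. Identity \eqref{record}, a
relative of R\'enyi's theorem on records, is equivalent to the independence
statement used for $\tau\in(2,3)$ in \cite[Section 5.1]{BHH10}. Comparing the
size-biased ordering of i.i.d.\ degrees with an i.i.d.\ sequence by a change
of measure is the method of Conchon-Kerjan and Goldschmidt \cite{CG} for
critical graphs. Proposition~\ref{prop-couple} is a one-sided form of that
comparison. Everything we use from these sources is proved below.

\section{Overview of the proof and organization of the paper}

We treat both theorems together, with the following constants:
\[
\begin{array}{c|cccc}
 & a_n & b_n & \beta & \gamma\\ \hline
\tau>3 & n^{1/2} & n^{1/2} & \nu/(\nu-1) & 1/(\nu-1)\\
\tau\in(2,3) & n^{(\tau-2)/(\tau-1)} & n^{1/(\tau-1)} & 1 & 0
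\end{array}
\]
In the first row $1<\nu<\infty$, and in the second $\nu=\infty$. In both,
$a_nb_n=n$ and $2\beta\log a_n=\alpha\log n$. A flow has order $b_n$ stubs on
its boundary after $a_n$ steps, which is why two flows meet on this scale. We
also fix
\begin{equation}\label{scales}
m=\lceil a_n/\log\log n\rceil,\qquad \omega=(\log n)^{1/10},\qquad
k=\lceil\omega^2a_n\rceil .
\end{equation}

Section~\ref{sec-flows} gives exact formulas for $W_n$ and $H_n$.
Sections~\ref{sec-tree}--\ref{sec-conn} state three propositions, which
concern the branching process, the first $m$ steps of each flow, and the
remaining steps. We deduce the theorems in Section~\ref{sec-compl} and prove
the propositions in Sections~\ref{sec-pf1}--\ref{sec-pf3}. A few facts about
i.i.d.\ sums are collected in the Appendix.

\subsection{Flow clusters grown from the two vertices}\label{sec-flows}

View each edge as a segment whose length is its weight. Let fluid spread from
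vertex $1$ at unit speed. A \emph{step} occurs when an edge becomes completely
wet, and that edge is then revealed. After $m$ steps we freeze this flow and
start a second one from vertex~$2$. A stub is \emph{free} if its edge has not
been revealed. It is \emph{active} for flow $i$ if it is free and flow $i$ has
reached its vertex.

Given the graph and the steps so far, the dry lengths of the unrevealed edges
are i.i.d.\ $\operatorname{Exp}(1)$, by lack of memory. An edge is therefore
completed at a rate equal to the number of its stubs that are active for the
running flow. If both are, credit the step to one of them by a fair coin. Then
every active stub triggers a step at rate one, whatever the graph. So the
steps so far carry no information on how the free stubs are paired, and this
pairing remains uniform. Given the degrees, the flows thus evolve as follows.

\begin{Construction}[The two flows]
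Let $S^{(i)}_j$ be the number of active stubs of flow $i$ after $j$ steps,
with $S^{(i)}_0=D_i$. Its $j$th step occurs at time
\[
T^{(i)}_j=\sum_{l=1}^jE^{(i)}_l/S^{(i)}_{l-1},
\]
where the $E^{(i)}_l$ are i.i.d.\ $\operatorname{Exp}(1)$ and independent of
everything else. At this step a uniform active stub is chosen and paired with
a uniform other free stub. There are three types of step.
\begin{itemize}
\item[(1)] The partner belongs to a dry vertex $v$, which is thereby
\emph{found}. Put $B^{(i)}_j=D_v-1$. Then
$S^{(i)}_j=S^{(i)}_{j-1}+B^{(i)}_j-1$.
\item[(2)] The partner is active for the same flow. Put $B^{(i)}_j=0$. Then
$S^{(i)}_j=S^{(i)}_{j-1}-2$.
\item[(3)] We have $i=2$ and the partner is active for flow $1$. The flows
\emph{connect}. Put $B^{(2)}_j=0$. Then $S^{(2)}_j=S^{(2)}_{j-1}-1$.
\end{itemize}
Flow $2$ stops when it connects or has no active stub left. Let $C_n$ be the
number of its last step.
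\end{Construction}

We abandon the construction if flow $1$ finds vertex $2$, or if one of the
first $m$ steps of either flow is not of type (1). Steps of type (1) never
decrease $S^{(i)}_j$, because $D\ge2$. Let $\cT_n$ be the event that the
construction is not abandoned, and $\cE_n\subseteq\cT_n$ the event that, in
addition, the flows connect. Both will hold w.h.p., so variables defined only
on these events may be given arbitrary values elsewhere.

Let $\cR$ be the $\sigma$-field generated by the degrees, the types of the
successive steps and the vertices found at them. It determines $\cE_n$, $C_n$
and all $B^{(i)}_j$ and $S^{(i)}_j$.

\begin{Proposition}[Exact formulas]\label{prop-exact}
On $\cE_n$ we have $W_n=T^{(1)}_m+T^{(2)}_{C_n}$, and the conditional law of
$H_n$ given $\cR$ is that of
\begin{equation}\label{Hn}
1+\sum_{j=1}^mI^{(1)}_j+\sum_{j=1}^{C_n-1}I^{(2)}_j,
\end{equation}
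where, given $\cR$, the $I^{(i)}_j$ are independent Bernoulli variables with
means $B^{(i)}_j/S^{(i)}_j$.
\end{Proposition}

\begin{proof}
The two wet regions are closed balls around $1$ and $2$, and they first touch
at the connecting step. So $W_n$ is the sum of their radii, and the lightest
path runs through the connecting edge. Define the \emph{height} of an active
stub as the number of edges on the path by which the fluid reached its vertex.
Then $H_n$ is one plus the heights of the two stubs of the connecting edge.

At each step, the law of the type and of the vertex found depends only on the
degrees and on the earlier types and vertices. It does not depend on which
active stubs were used. Hence, given $\cR$, all selections among active stubs
are still successive uniform choices, and those within one flow are
independent of those within the other.

Fix a flow, and let $\phi_j(z)$ be the generating function, given $\cR$, of
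the height of a uniform active stub after $j$ steps. Thus $\phi_0=1$. In a
step of type (1) or (2), the $B_j$ new stubs are one higher than the chosen
stub, and the other $S_j-B_j$ active stubs form a uniform subset of the old
ones. Therefore
\[
\phi_j(z)=\Bigl(\frac{B_j}{S_j}\,z+1-\frac{B_j}{S_j}\Bigr)\phi_{j-1}(z).
\]
The connecting edge joins a uniform active stub of flow $1$ after $m$ steps to
a uniform active stub of flow $2$ after $C_n-1$ steps. This gives \eqref{Hn}.
\end{proof}

\subsection{The flow on a tree}\label{sec-tree}

Let $D,B_1,B_2,\dots,E_1,E_2,\dots$ be independent, with $B_j$ distributed as
$B$ and $E_j$ as $\operatorname{Exp}(1)$. Define the \emph{tree variables}
\begin{equation}\label{treevar}
\Sigma_j=\sum_{l=1}^jB_l,\qquad S_j=D+\Sigma_j-j,\qquad
T_j=\sum_{l=1}^j\frac{E_l}{S_{l-1}},\qquad G_j=\sum_{l=1}^jI_l,
\end{equation}
where the $I_l$ are conditionally independent Bernoulli variables with means
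$B_l/S_l$. The branching process is realized by $N(t)=S_j$ for
$T_j\le t<T_{j+1}$.

\begin{Proposition}[Asymptotics on the tree]\label{prop-tree}
As $m\to\infty$:
\begin{itemize}
\item[(a)] $(G_m-\beta\log m)/\sqrt{\beta\log m}\convd Z$;
\item[(b)] $T_m-\gamma\log m$ converges a.s.\ to a finite limit $X$.
\end{itemize}
\end{Proposition}

For $\tau\in(2,3)$, $X=\lim T_m$ is the explosion time. For $\tau>3$ and
$T_j\le t<T_{j+1}$, we have $t=\gamma\log j+X+o(1)$ and
$N(t)=S_j\sim j/\gamma$ a.s. Hence the limit $\cW$ exists, and
\begin{equation}\label{XW}
\cW=\gamma^{-1}\e^{-X/\gamma}\in(0,\infty),\qquad\text{that is,}\qquad
X=-\gamma\log(\gamma\cW).
\end{equation}

\subsection{Comparing the flows on the CM with the flow on the tree}

\begin{Proposition}[Coupling to two independent trees]\label{prop-couple}
The flows can be coupled to two independent copies of the tree variables so
that, w.h.p., $\cT_n$ occurs and, for $i=1,2$, the variables $D_i$ and
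$(B^{(i)}_j,S^{(i)}_j,T^{(i)}_j,I^{(i)}_j)_{j=1}^m$ equal their counterparts
in the $i$th copy. This holds for every choice of $m=o(a_n)$.
\end{Proposition}

\subsection{The connecting edge}\label{sec-conn}

Let $\cF_j$ be generated by the degrees, flow $1$, and the first $j$ steps of
flow $2$, including the times of the steps. Note that $\cT_n\in\cF_m$.

\begin{Proposition}[The steps after $m$]\label{prop-conn}
With $m$ as in \eqref{scales}, $\cE_n$ holds w.h.p., and:
\begin{itemize}
\item[(a)] $\sum_{m<j<C_n}B^{(2)}_j/S^{(2)}_j=\op(\sqrt{\log n})$;
\item[(b)] for $\tau\in(2,3)$, $T^{(2)}_{C_n}-T^{(2)}_m\convp0$;
\item[(c)] for $\tau>3$,
$T^{(2)}_{C_n}-T^{(2)}_m=\gamma\log(\gamma\mu nM_n/m^2)+\op(1)$, where the
variables $M_n>0$ satisfy $\prob(M_n>x\mid\cF_m)\convp\e^{-x}$ for all $x>0$.
\end{itemize}
\end{Proposition}

\subsection{The completion of the proof}\label{sec-compl}

Since $\prob(\cE_n)\to1$, conditioning on $1$ and $2$ being connected does not
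affect any limit.

Consider \eqref{Hn}. By Proposition~\ref{prop-conn}(a) and Markov's inequality
given $\cR$, the terms with $j>m$ contribute $\op(\sqrt{\log n})$. By
Proposition~\ref{prop-couple}, the terms with $j\le m$ add up, w.h.p., to the
sum of two independent copies of $G_m$. As
$2\beta\log m=\alpha\log n+o(\sqrt{\log n})$, Proposition~\ref{prop-tree}(a)
gives part (a) of both theorems.

By Propositions~\ref{prop-tree}(b) and~\ref{prop-couple}, the
$\cF_m$-measurable pair $(T^{(i)}_m-\gamma\log m)_{i=1,2}$ converges in
distribution to a pair $(X_1,X_2)$ of independent copies of $X$. For
$\tau\in(2,3)$, Propositions~\ref{prop-exact} and~\ref{prop-conn}(b) now give
$W_n\convd X_1+X_2$. For $\tau>3$, Proposition~\ref{prop-conn}(c) gives
\begin{align*}
W_n-\gamma\log n
&=\sum_{i=1}^2\bigl(T^{(i)}_m-\gamma\log m\bigr)
+\gamma\log(\gamma\mu M_n)+\op(1)\\
&\convd X_1+X_2+\gamma\log(\gamma\mu M),
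\end{align*}
with $M$ independent of $(X_1,X_2)$. By \eqref{XW}, this is \eqref{V}.
Theorems~\ref{thm1} and~\ref{thm2} follow.\qed

\section{Proof of Proposition \ref{prop-tree}}\label{sec-pf1}

By Lemma~\ref{lem-iid}(a), a.s.\ $j/\Sigma_j=1/\nu+O(j^{-\delta})$ for some
$\delta\in(0,1)$, where $1/\infty=0$. Since $\Sigma_j\ge j$, it follows that
$S_j/\Sigma_j=1-1/\nu+O(j^{-\delta})$. Hence, in both ranges of $\tau$,
\begin{equation}\label{ratios}
\Sigma_j/S_j=\beta+O(j^{-\delta}),\qquad j/S_j=\gamma+O(j^{-\delta})
\qquad\text{a.s.},
\end{equation}
with random implied constants.

\subsection{Proof of Proposition \ref{prop-tree}(a)}

Put $p_j=B_j/S_j$ and $q_j=B_j/\Sigma_j$, both in $[0,1]$. By symmetry,
$\expec[q_j\mid\Sigma_j,B_{j+1},B_{j+2},\dots]=1/j$, and the conditioning
determines $q_{j+1},q_{j+2},\dots$. Removing the factors one at a time,
starting from $j=1$, we obtain
\begin{equation}\label{record}
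\expec\Bigl[\prod_{j=1}^m(1+zq_j)\Bigr]=\prod_{j=1}^m\Bigl(1+\frac zj\Bigr)
\qquad\text{for all }z\in\mathbb C.
\end{equation}
By \eqref{ratios}, $|p_j-\beta q_j|=O(q_jj^{-\delta})$. The series
$\sum_jq_jj^{-\delta}$ has mean $\sum_jj^{-1-\delta}<\infty$, so
\[
K=\sum_{j\ge1}|p_j-\beta q_j|<\infty\qquad\text{a.s.}
\]

Fix $t\in\mathbb R$, and put $\theta=t/\sqrt{\beta\log m}$ and
$w=\e^{\ii\theta}-1$. Then
$\expec[\e^{\ii\theta G_m}]=\expec[\prod_{j\le m}(1+wp_j)]$, and we shall
replace $p_j$ by $\beta q_j$. We have $|1+wp_j|\le1$. Since
$\operatorname{Re}w\le0$ and $|w|\le|\theta|$, we also have
$|1+\beta wq_j|^2\le1+\beta^2\theta^2q_j$. Telescoping therefore gives
\[
\Bigl|\prod_{j=1}^m(1+wp_j)-\prod_{j=1}^m(1+\beta wq_j)\Bigr|
\le\min\{2,|\theta|K\}\,\Pi_m^{1/2},\qquad
\Pi_m=\prod_{j=1}^m(1+\beta^2\theta^2q_j).
\]
By \eqref{record}, $\expec[\Pi_m]\le\exp\{\beta^2\theta^2(1+\log m)\}=O(1)$.
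As $\theta\to0$, the Cauchy--Schwarz inequality and bounded convergence show
that the mean of this bound tends to zero. A second use of \eqref{record}
yields
\[
\expec[\e^{\ii\theta G_m}]=\prod_{j=1}^m\Bigl(1+\frac{\beta w}j\Bigr)+o(1)
=\exp\{\beta w\log m+o(1)\}+o(1).
\]
Finally, $\beta w\log m=\ii\theta\beta\log m-t^2/2+o(1)$. Thus
$\expec[\e^{\ii\theta(G_m-\beta\log m)}]\to\e^{-t^2/2}$.\qed

\subsection{Proof of Proposition \ref{prop-tree}(b)}

The series $\sum_j(E_j-1)/j$ has independent centered terms with summable
variances. Hence
\begin{equation}\label{harmonic}
\sum_{j=1}^mE_j/j-\log m\quad\text{converges a.s.}
\end{equation}
By \eqref{ratios}, $E_j/S_{j-1}=\gamma E_j/j+O(E_jj^{-1-\delta})$. The error
terms are a.s.\ summable, because $\sum_jE_jj^{-1-\delta}$ has finite
mean.\qed

\section{Proof of Proposition \ref{prop-couple}}

On $\cT_n$ let
$Y=(D_1,D_2,B^{(1)}_1,\dots,B^{(1)}_m,B^{(2)}_1,\dots,B^{(2)}_m)$, and off
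$\cT_n$ let $Y$ take a separate value $\dagger$. For two independent trees,
the corresponding vector equals $y=(d_1,d_2,y_1,\dots,y_{2m})$ with probability
\[
Q(y)=f_{d_1}f_{d_2}\prod_{j=1}^{2m}g_{y_j}.
\]
It suffices to show that the total variation distance between the law of $Y$
and $Q$ tends to zero. Indeed, in both models the remaining variables are the
same functions of this vector and of independent exponential and uniform
variables.

Fix $y$ with $Q(y)>0$, and write $|y|=d_1+d_2+\sum_j(y_j+1)$ for its total
degree. Fix distinct vertices $v_1,\dots,v_{2m}$ in $\{3,\dots,n-1\}$; we omit
$n$ because of the parity correction. Given the degrees, the first $2m$ steps
find these vertices, in this order, with probability
\[
\prod_{j=1}^{2m}\frac{D_{v_j}}{L_n-2j+1}\ \ge\ L_n^{-2m}\prod_{j=1}^{2m}D_{v_j}.
\]
The event that $D_1=d_1$, $D_2=d_2$ and $D_{v_j}=y_j+1$ for all $j$ has
probability $f_{d_1}f_{d_2}\prod_jf_{y_j+1}$. Given this event, $L_n$ has mean
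at most $|y|+\mu(n-2m-2)+1\le|y|+\mu n$. By Jensen's inequality, $L_n^{-2m}$
then has mean at least $(|y|+\mu n)^{-2m}$.

There are at least $(n-2m-2)^{2m}$ choices of $(v_j)$, and
$(y_j+1)f_{y_j+1}=\mu g_{y_j}$. Summing over the choices gives
\begin{equation}\label{jensen}
\prob(Y=y)\ \ge\ Q(y)\Bigl(\frac{\mu(n-2m-2)}{\mu n+|y|}\Bigr)^{2m}
\ \ge\ Q(y)\Bigl(1-\frac{4m|y|}n\Bigr).
\end{equation}
The last step is Bernoulli's inequality, as the fraction is at least
$1-(2m+2+|y|)/n\ge1-2|y|/n$. So the total variation distance is
\[
\sum_y\bigl(Q(y)-\prob(Y=y)\bigr)^+\le\sum_yQ(y)\min\{1,4m|y|/n\}.
\]
Under $Q$ we have $|y|=\Op(b_n)$, by Lemma~\ref{lem-iid}(b). Since
$mb_n/n=m/a_n\to0$, the right-hand side tends to zero.\qed

\section{Proof of Proposition \ref{prop-conn}}\label{sec-pf3}

We work on $\cT_n$, write $A=S^{(1)}_m$, and drop the superscript of flow $2$.
Proposition~\ref{prop-couple} and Lemma~\ref{lem-iid}(b),(c) give
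\begin{equation}\label{start}
A=\Op(b_n),\qquad\text{and w.h.p.}\quad\min\{A,S_m\}\ge b_n/\omega .
\end{equation}
At step $j$ of flow $2$, the chosen stub has $\ell_j=L_n-2m-2j+1$ possible
partners. Since $L_n\ge2n$ and $m\le k=o(n)$, we have $\ell_j\ge n$ for
$j\le k$.

\subsection{The time to connection}

If step $j>m$ takes place, it connects with conditional probability
$A/\ell_j$, which is $\cF_m$-measurable. We may therefore use i.i.d.\ uniform
variables $U_j$ on $[0,1]$, independent of $\cF_m$, and let step $j$ connect
exactly when $\ell_jU_j\le A$. Let $C_n^*$ be the first $j>m$ for which this
inequality holds. Then $C_n\le C_n^*$, with equality on $\cE_n$.

Put $M_n=AC_n^*/L_n$. By \eqref{start}, $mA/L_n\convp0$ and $A\convp\infty$.
For fixed $x>0$, it follows that $\ell_j/L_n\convp1$ uniformly in
$j\le xL_n/A$, and that
\begin{equation}\label{Mn}
\prob(M_n>x\mid\cF_m)=\prod_{m<j\le xL_n/A}\Bigl(1-\frac A{\ell_j}\Bigr)
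\convp\e^{-x},
\end{equation}
the equality holding w.h.p. In particular $C_n\le M_nL_n/A=\Op(\omega a_n)$,
so that $C_n\le k$ w.h.p.

\subsection{The number of active stubs}

We claim that, w.h.p.,
\begin{equation}\label{lower}
S_j\ge b_n/(2\omega)\qquad\text{for all }m\le j\le C_n .
\end{equation}
Flow $2$ then does not run out of active stubs, so $\cE_n$ holds w.h.p.

For $\tau\in(2,3)$, the claim follows from \eqref{start}, because a step
removes at most two active stubs and $k=o(b_n/\omega)$.

For $\tau>3$ we prove more: for some $\varepsilon>0$,
\begin{equation}\label{lln}
\max_{m\le j\le C_n}|S_j/j-(\nu-1)|=\Op(n^{-\varepsilon}).
\end{equation}
This implies \eqref{lower}, as $m\omega/b_n\to\infty$. Choose $r\in(1,2)$ with
$\expec[D^{2r}]<\infty$, so that also $\expec[B^r]<\infty$. By \eqref{MZ} and
Proposition~\ref{prop-couple},
\[
L_n=\mu n+\Op(n^{1/r}),\quad
\sum_vD_v^2=\mu(\nu+1)n+\Op(n^{1/r}),\quad
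S_m=(\nu-1)m+\Op(m^{1/r}).
\]
Moreover, $\sum_vD_v^{2r}=\Op(n)$, so $\max_vD_v=\Op(n^{1/(2r)})$. Up to step
$k$, at most $3k$ vertices are wet. By H\"older's inequality, their squared
degrees add up to at most
\[
(3k)^{1-1/r}\Bigl(\sum_vD_v^{2r}\Bigr)^{1/r}=\Op\bigl(n(k/n)^{1-1/r}\bigr).
\]

Let $\Delta_j$ be the degree of the vertex found at step $j$, or $0$ if none is
found. Then $S_j-S_{j-1}=\Delta_j-2$, except for an error of one at the
connecting step. The estimates above show that, for some $\eta>0$ and
uniformly in $m<j\le C_n\wedge k$,
\begin{align*}
\expec[\Delta_j\mid\cF_{j-1}]
&=\frac1{\ell_j}\sum_{v\text{ dry}}D_v^2=\nu+1+\Op(n^{-\eta}),\\
\expec[\Delta_j^2\mid\cF_{j-1}]
&\le\frac{\max_vD_v}n\sum_vD_v^2=\Op(n^{1/(2r)}).
\end{align*}
Apply Doob's $L^2$ inequality, given $\cF_m$, to the martingale with increments
$\Delta_j-\expec[\Delta_j\mid\cF_{j-1}]$, $j>m$, stopped at $C_n\wedge k$. We
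obtain
\[
\max_{m\le j\le C_n\wedge k}|S_j-(\nu-1)j|
=\Op\bigl(m^{1/r}+kn^{-\eta}+k^{1/2}n^{1/(4r)}\bigr).
\]
Both $m$ and $k$ are $n^{1/2+o(1)}$, and $r>1$. Dividing by $m$ proves
\eqref{lln}.

\subsection{The remaining hops and weight}

For $m<j\le k$, the mean of $B_j\mathbf 1_{\{j\le C_n\}}$ given $\cF_m$ is at
most $n^{-1}\sum_vD_v^2$. This is $\Op(b_n^2/n)$ by Lemma~\ref{lem-iid}(b).
Markov's inequality and \eqref{lower} give
\[
\sum_{m<j<C_n}\frac{B_j}{S_j}
=\Op\Bigl(\frac\omega{b_n}\cdot\frac{kb_n^2}n\Bigr)=\Op(\omega^3)
=\op(\sqrt{\log n}),
\]
which is (a).

Next, $T_{C_n}-T_m=\sum_{m<j\le C_n}E_j/S_{j-1}$. For $\tau\in(2,3)$, this is
$\Op(k\omega/b_n)=\op(1)$ by \eqref{lower}, which is (b). For $\tau>3$, by
\eqref{lln}, \eqref{harmonic} and the fact that $m<C_n\le k$ w.h.p.,
\[
T_{C_n}-T_m=\gamma\bigl(1+\Op(n^{-\varepsilon})\bigr)\sum_{m<j\le C_n}\frac{E_j}j
=\gamma\log(C_n/m)+\op(1).
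\]
Proposition~\ref{prop-couple} and the law of large numbers give
$A/m\convp1/\gamma$. Hence, on $\cE_n$,
\[
C_n=M_nL_n/A=(1+\op(1))\,\gamma\mu nM_n/m .
\]
Together with \eqref{Mn}, this is (c).\qed

\appendix
\section{Appendix: An auxiliary lemma on i.i.d.\ sums}

\begin{Lemma}[Sums of degrees]\label{lem-iid}
Under the hypotheses of either theorem, with $\Sigma_j$ as in \eqref{treevar}
and $m,\omega$ as in \eqref{scales}:
\begin{itemize}
\item[(a)] for some $\delta\in(0,1)$, a.s.\ $j/\Sigma_j=1/\nu+O(j^{-\delta})$;
\item[(b)] $\Sigma_{\lceil a_n\rceil}=\Op(b_n)$ and
$\sum_{v=1}^nD_v^2=\Op(b_n^2)$;
\item[(c)] w.h.p., $\Sigma_m-m\ge b_n/\omega$.
\end{itemize}
\end{Lemma}

\begin{proof}
The parity correction changes any fixed power sum of the degrees by $\Op(1)$,
so it can be ignored, here and in Section~\ref{sec-pf3}.

Let $\tau>3$. Then $\expec[B^r]<\infty$ for some $r\in(1,2)$, and (a) follows
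from \eqref{MZ}. Parts (b) and (c) follow from the law of large numbers, since
$\nu>1$ and $m\omega/b_n\to\infty$.

Let $\tau\in(2,3)$, and note that $b_n^{\tau-2}=a_n$. We have
$\mu\prob(B+1>x)=\expec[D\mathbf 1_{\{D>x\}}]$, which lies between two positive
multiples of $x^{-(\tau-2)}$ for $x\ge1$. Since
$\Sigma_j-j\ge\max_{l\le j}(B_l-1)$, there is a $c'>0$ such that
\[
\prob(\Sigma_j-j\le x)\le\exp\{-c'jx^{-(\tau-2)}\},\qquad x\ge1.
\]
For (a), take $x=j^{1+\delta}$ with $(1+\delta)(\tau-2)<1$, and apply the
Borel--Cantelli lemma. For (c), take $j=m$ and $x=b_n/\omega$; the bound is
then at most $\exp\{-c'\omega^{\tau-2}/\log\log n\}\to0$.

For (b), let $Y_l\ge0$ be i.i.d.\ with $\prob(Y_1>x)=O(x^{-\kappa})$, where
$\kappa\in(0,1)$. Markov's inequality applied to $\sum_{l\le j}\min\{Y_l,x\}$
gives
\[
\prob(Y_1+\dots+Y_j\ge x)\le j\,\expec[\min\{Y_1,x\}]/x=O(jx^{-\kappa}).
\]
So the sum is $\Op(j^{1/\kappa})$. Apply this to $B$ with $\kappa=\tau-2$, and
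to $D^2$ with $\kappa=(\tau-1)/2$.
\end{proof}

\end{document}
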